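\documentclass[10pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sn}{\mathbb S^n}
\newcommand{\R}{\mathbb R}
\newcommand{\grad}{\nabla_g}
\newcommand{\Hess}{\nabla_g^2}
\newcommand{\Lap}{\Delta_g}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ob}{\overline\Omega}

\title[Lane--Emden Uniqueness on the Sphere]{Uniqueness and Log-Concavity for the Lane--Emden Equation on Convex Spherical Domains up to the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirichlet problem for $-\Delta_g u=u^p$ on smooth, uniformly geodesically convex domains $\Omega\subsetneq\mathbb S^n$, with no symmetry assumption. We show that there are absolute constants $n_0$ and $\rho_0<\pi/2$ with the following property: if $n\ge n_0$ and $\Omega$ contains a ball of radius $\rho_0$, then the problem has exactly one positive solution for every $1<p\le(n+2)/(n-2)$. This solution is nondegenerate and strictly log-concave. For an arbitrary such domain, in any dimension $n\ge2$, the same conclusions hold for $0<p-1\le4/(n-1+17\alpha)$, where $\alpha(\alpha+n-1)$ is the first Dirichlet eigenvalue. When that eigenvalue is at most $n^2/80$, the least-energy solution is unique and log-concave up to and including the critical exponent. The proofs rest on a gradient estimate for the quotient of a solution by the first eigenfunction and on an a priori bound that is uniform in the dimension.
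\end{abstract}

\keywords{Lane--Emden equation, uniqueness, log-concavity, geodesically convex domains, critical exponent}
\subjclass[2020]{35J61, 35A02, 35B45, 58J05}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $\Omega$ be a smooth domain in the unit sphere $(\Sn,g)$, $n\ge2$. This paper is about the problem
\begin{equation}\label{eq:LE}
\begin{cases}
-\Lap u=u^p&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\qquad p>1,
\end{equation}
whose solutions are understood to lie in $C^2(\Omega)\cap C(\Ob)$. When $\Omega$ is convex, one expects a single solution, with convex superlevel sets, for every $p$ below the Sobolev exponent $p_S=(n+2)/(n-2)$. Our aim is to prove this for all solutions, over the whole range of exponents, on a class of domains without symmetry.

Throughout, $\Omega\subsetneq\Sn$ is \emph{uniformly geodesically convex}. This means that $\Ob$ is geodesically convex and that the form $\II(X,Y)=g(\nabla_X\nu,Y)$, with $\nu$ the outer unit normal, is positive definite on $\partial\Omega$. Such a domain has its closure in an open hemisphere \cite[Lemma~4.2]{LW}. Its first Dirichlet eigenvalue $\lambda$ therefore exceeds $n$, and we write
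\begin{equation}\label{eq:alpha}
\lambda=\alpha(\alpha+n-1),\qquad\alpha>1.
\end{equation}
In particular $\lambda\ge\alpha n$.

In Euclidean space, uniqueness on balls goes back to Gidas, Ni, and Nirenberg \cite{GNN}, and uniqueness on all convex domains was conjectured by Dancer \cite{Dancer}. Lin \cite{Lin} treated least-energy solutions in the plane, and Zou \cite{Zou} treated domains close to a ball. The planar conjecture was recently proved by Chen, Luo, Peng, Zhong, and Zhou \cite{CLPZZ} and by Bartolucci, Cosentino, Dutta, and Thizy \cite{BCDT}. Both proofs use the dilation invariance of the equation and an argument specific to two dimensions, and \cite{CLPZZ} records the conjecture as open for $n\ge3$. For the logarithmic equation $-\Delta u=u\log u^2$, uniqueness on convex domains is known in every dimension; see Jeon and Seo \cite{JS} and the references there.

On the sphere, the first eigenfunction of a convex domain is log-concave by Lee and Wang \cite{LeeWang}. The work closest to ours is that of Liang and Wang \cite{LW}, who also describe earlier results of Grossi, Provenzano, and Raom on $\mathbb S^2$. Liang and Wang prove uniqueness for $1<p<1+\varepsilon_\Omega$, where $\varepsilon_\Omega$ comes from a compactness argument. They then show that $u^{-(p-1)/3}$ is strictly convex along the component of solutions issuing from $p=1$, up to $p_n^*=2n/(2n-3)$. Uniqueness away from $p=1$, the shape of solutions on other components, and the range $p_n^*<p\le p_S$ are left open there. For large $n$, that last range makes up about five eighths of $(1,p_S]$.

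Our first theorem answers these three questions for large convex domains in high dimensions.

\begin{theorem}\label{thm:main}
There are absolute constants $n_0\in\mathbb N$ and $\rho_0<\pi/2$ with the following property. Let $n\ge n_0$, and let $\Omega\subsetneq\Sn$ be a smooth, uniformly geodesically convex domain containing a geodesic ball of radius $\rho_0$. Then the following hold for every $1<p\le p_S$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.9em]
\item \emph{Uniqueness.} Problem \eqref{eq:LE} has exactly one solution $u=u_p$.
\item \emph{Log-concavity.} One has $\lambda\le\|u\|_\infty^{p-1}\le\frac52\lambda$ and
\begin{equation}\label{eq:logconc}
\Hess(-\log u)\ge\kappa\,u^{p-1}g\quad\text{in }\Omega,
\qquad\kappa:=\frac{2}{n+\sqrt{n^2+10\lambda}}.
\end{equation}
\item \emph{Nondegeneracy.} The Dirichlet operator $-\Lap-pu^{p-1}$ has Morse index one and trivial kernel, and $p\mapsto u_p\in C(\Ob)$ is of class $C^1$.
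\end{enumerate}
\end{theorem}

The radius $\rho_0$ does not depend on $n$ or $p$, and no upper or uniform lower bound is imposed on the boundary curvature. The critical exponent, at which the embedding $H_0^1\subset L^{p+1}$ is no longer compact, is included. The second theorem applies to every domain and every dimension.

\begin{theorem}\label{thm:all}
Let $n\ge2$, and let $\Omega\subsetneq\Sn$ be smooth and uniformly geodesically convex. Assertions \textup{(i)--(iii)} of Theorem~\ref{thm:main} hold whenever
\begin{equation}\label{eq:range}
0<p-1\le\min\Bigl\{\frac4{n-1+\alpha},\ \frac1{2\sqrt\lambda}\Bigr\}.
\end{equation}
In particular, they hold for $0<p-1\le4/(n-1+17\alpha)$.
\end{theorem}

Since $p_S-1=4/(n-2)$, this covers a fraction $1-O(\alpha/n)$ of the subcritical interval. A domain with $\alpha\ll n$ need not contain a large ball. For instance, $\{x_1,\dots,x_j>0\}$ has $\alpha=j$ and inradius $\arcsin j^{-1/2}$, and it can be exhausted by admissible domains. On such domains we reach the critical exponent for least-energy solutions. Below, $\|\cdot\|_s$ is the $L^s$ norm for the uniform probability measure on $\Sn$.

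\begin{theorem}\label{thm:energy}
Let $\Omega$ be as in Theorem~\ref{thm:all}, and suppose that $\lambda\le n^2/80$. For every $1<p\le p_S$, problem \eqref{eq:LE} has exactly one solution with $\|u\|_{p+1}^{p-1}\le n^2/80$. It minimizes $\|\grad\zeta\|_2^2/\|\zeta\|_{p+1}^2$ over $H_0^1(\Omega)\setminus\{0\}$, and it satisfies \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:main}.
\end{theorem}

\begin{corollary}\label{cor:geom}
In each of the three theorems, $u^{-\beta}$ has positive definite Hessian for every $\beta>0$. The only critical point of $u$ is a nondegenerate maximum, and the sets $\{u>t\}$, $0<t<\max u$, are strictly geodesically convex. If $\lambda\le(2n-3)^2/36$, then the solutions of \eqref{eq:LE} with $1<p\le p_n^*$ form a single $C^1$ curve, so the component found in \cite{LW} contains all of them.
\end{corollary}

These results do not settle the conjecture for every convex domain. In low dimensions, or when $\lambda$ is large compared with $n^2$, the range \eqref{eq:range} is only part of the subcritical one, and it shrinks as $\Omega$ becomes small or thin.

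The proofs begin by comparing an arbitrary solution $u$ with the first eigenfunction $\varphi$. A Bochner argument shows that $(u/\varphi)^{p-1}$ has bounded logarithmic gradient, and we prove that exactly one solution obeys this bound. Near $p_S$ the Bochner argument needs a rough bound on $u$ that is uniform in $n$. We obtain it from reflections and a maximum principle in which the positive curvature of $\Sn$ rules out concentration. Several of the ingredients have a history. Gradient estimates for quotients of Dirichlet solutions were used by Singer, Wong, Yau, and Yau \cite{SWYY}. Bochner's formula for the logarithm of a quotient, with a strongly log-concave reference solution, is the tool of \cite{JS}. The function $P$ of Section~\ref{sec:full} is the one underlying the rigidity theorems of Obata \cite{Obata}, Gidas and Spruck \cite{GS}, and Bidaut-V\'eron and V\'eron \cite{BVV}. The use of reflections for a priori bounds follows \cite{FLN}, and our continuation in $p$ follows the pattern of \cite{Lin,LW}.

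Section~\ref{sec:prelim} collects identities and facts about the first eigenfunction. Section~\ref{sec:compare} contains the gradient estimate. Section~\ref{sec:unique} establishes log-concavity and uniqueness and proves Theorem~\ref{thm:all}. Theorems~\ref{thm:main} and~\ref{thm:energy} and Corollary~\ref{cor:geom} are proved in Section~\ref{sec:full}.

\section{Spherical identities and the first eigenfunction}\label{sec:prelim}

\subsection{Covariant identities}

Put $\sigma=p-1$. By Schauder theory and Hopf's lemma, a solution $u$ of \eqref{eq:LE} belongs to $C^3(\Ob)\cap C^\infty(\Omega)$ and has $\partial_\nu u<0$. We associate with it
\[
w=-\log u,\qquad W=u^\sigma,\qquad Q=|\grad w|^2,\qquad L=\Lap-2\ip{\grad w}{\grad\,\cdot\,},
\]
so that
\begin{equation}\label{eq:w}
\Lap w=Q+W,\qquad\grad W=-\sigma W\grad w.
\end{equation}

\begin{lemma}\label{lem:ident}
One has
\begin{equation}\label{eq:LWQ}
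LW=\sigma W\bigl((1+\sigma)Q-W\bigr),\qquad
\tfrac12LQ=|\Hess w|^2+(n-1)Q-\sigma WQ.
\end{equation}
If $e$ is a unit eigenvector of $A=\Hess w$ with eigenvalue $a$, then
\begin{equation}\label{eq:LA}
(LA)(e,e)=2a^2+2na-\sigma Wa-2W-(2-\sigma^2W)\ip{\grad w}{e}^2,
\end{equation}
where $L$ acts on tensors through the rough Laplacian.
\end{lemma}

\begin{proof}
The identities \eqref{eq:LWQ} follow from \eqref{eq:w} and Bochner's formula. Set $w_e=\ip{\grad w}e$. The commutation formulas on $\Sn$ (see \cite[Lemma~2.1]{LW}) read
\begin{align*}
(\Lap A)(e,e)&=\Hess(\Lap w)(e,e)+2na-2\Lap w,\\
\Hess Q(e,e)&=2a^2+2(\nabla_{\grad w}A)(e,e)+2(Q-w_e^2).
\end{align*}
Together with \eqref{eq:w} and $\Hess W(e,e)=\sigma^2Ww_e^2-\sigma Wa$, they give \eqref{eq:LA}.
\end{proof}

\subsection{Behavior at the boundary}

Suppose that $u_1,u_2\in C^3(\Ob)$ and their Laplacians vanish on $\partial\Omega$, and that $u_1>0$ in $\Omega$ with $\partial_\nu u_1<0$. Then $U=u_2/u_1$ belongs to $C^2(\Ob)$. Evaluating $\Lap(Uu_1)$ on $\partial\Omega$ gives $\partial_\nu U=0$. The next lemma therefore applies to $U$, and to $\log U$ when $U>0$ on $\Ob$.

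\begin{lemma}\label{lem:bochner}
Let $h\in C^2(\Ob)\cap C^3(\Omega)$ be nonconstant, with $\partial_\nu h=0$ on $\partial\Omega$. Then $G=|\grad h|^2$ attains its maximum at an interior point. At that point $\Hess h(\grad h,\cdot)=0$ and
\begin{equation}\label{eq:bochner}
\frac{(\Lap h)^2}{n-1}+(n-1)G+\ip{\grad h}{\grad\Lap h}\le0.
\end{equation}
\end{lemma}

\begin{proof}
On $\partial\Omega$ the field $\grad h$ is tangent, and differentiating $\partial_\nu h=0$ along it gives $\partial_\nu G=-2\II(\grad h,\grad h)$. This is negative wherever $G>0$, so the maximum is interior. There $\grad G=0$, which means that $\grad h\ne0$ lies in the kernel of $\Hess h$. Hence $|\Hess h|^2\ge(\Lap h)^2/(n-1)$, and \eqref{eq:bochner} follows from $\Lap G\le0$ and Bochner's formula.
\end{proof}

\begin{lemma}\label{lem:collar}
Let $u_0\in C^2(\Ob)$ be positive in $\Omega$, with $u_0=0$ and $\partial_\nu u_0<0$ on $\partial\Omega$. There are $c>0$ and a collar of $\partial\Omega$ on which $\Hess(-\log u)\ge c\,u^{-1}g$, for every $u$ that is positive in $\Omega$ and sufficiently close to $u_0$ in $C^2(\Ob)$. Consequently, if $\Hess(-\log u_0)>0$ in $\Omega$, then the same is true for all such $u$.
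\end{lemma}

\begin{proof}
On tangent vectors to $\partial\Omega$ we have $\Hess u_0=(\partial_\nu u_0)\II<0$. Hence $C\,du_0\otimes du_0-\Hess u_0\ge2cg$ on $\partial\Omega$ for suitable $C,c>0$. On a thin collar, and for $u$ near $u_0$, we get $C\,du\otimes du-\Hess u\ge cg$ and $u\le1/C$. Since $u\Hess(-\log u)=u^{-1}du\otimes du-\Hess u$, the first claim follows. The second follows by uniform convergence outside the collar.
\end{proof}

\subsection{The first eigenfunction}

Let $\varphi$ be the first Dirichlet eigenfunction of $\Omega$, normalized by $\max\varphi=1$, and put $\psi=-\log\varphi$. We need the following quantitative form of its log-concavity, which is a direct consequence of the Brascamp--Lieb theorem.

\begin{lemma}\label{lem:eigen}
In $\Omega$ one has
\begin{equation}\label{eq:eigen}
\Hess\psi\ge\alpha g+\alpha^{-1}d\psi\otimes d\psi.
\end{equation}
In particular, $\varphi^{1/\alpha}$ is concave along geodesics.
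\end{lemma}

\begin{proof}
The cone $\mathcal C=\{\rho x:\rho>0,\ x\in\Omega\}\subset\R^{n+1}$ is convex. The first Dirichlet eigenfunction of $\mathcal C\cap\{\rho<R\}$ is
\[
\rho^{-(n-1)/2}J_{\alpha+(n-1)/2}(j\rho/R)\,\varphi(x),
\]
where $j$ is the first positive zero of the Bessel function. First Dirichlet eigenfunctions of bounded convex Euclidean domains are log-concave \cite{BL}. Normalizing and letting $R\to\infty$, we find that $\psi(x)-\alpha\log\rho$ is convex on $\mathcal C$. At $\rho=1$, in the splitting $\R\partial_\rho\oplus T_x\Sn$, its Hessian is
\[
\begin{pmatrix}\alpha&-d\psi\\-d\psi&\Hess\psi-\alpha g\end{pmatrix}.
\]
Nonnegativity of the Schur complement is \eqref{eq:eigen}. For $f=\varphi^{1/\alpha}$, this inequality reads $\Hess f\le-fg$.
\end{proof}

\begin{lemma}\label{lem:ball}
The first eigenvalue of a geodesic ball $B_R$, $R<\pi/2$, is at most
\[
\Lambda_R:=2n+2+\tfrac12(n+2)^2\cot^2R.
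\]
\end{lemma}

\begin{proof}
Let $r$ be the distance to the center and $f=\cos r-\cos R$. Then
\[
-\Lap f^2=(2n+2)f^2+2(n+2)f\cos R-2\sin^2R\le\Lambda_Rf^2.
\]
Multiply by $f^2$ and integrate over $B_R$.
\end{proof}

\section{Comparison with the first eigenfunction}\label{sec:compare}

We call a solution $u$ of \eqref{eq:LE} \emph{controlled} if
\begin{equation}\label{eq:controlled}
|\grad\log(u/\varphi)|\le\Gamma:=\frac{\sigma\lambda}{\sqrt6}\qquad\text{in }\Omega.
\end{equation}
Two hypotheses on $(\Omega,p)$ will be used; in the second, $K\ge1$ is a parameter:
\begin{gather}
\sigma(n-1+\alpha)\le4\quad\text{and}\quad\sigma^2\lambda\le\tfrac14,\tag{A}\\
\lambda\le\frac{n^2}{80K^2}\quad\text{and}\quad\sigma\le\frac4{n-2}.\tag{B$_K$}
\end{gather}
Since $\lambda\ge\alpha n>n$, condition (B$_K$) forces $n>80$ and $\alpha\le n/(80K^2)$. It also implies (B$_1$). Either hypothesis gives
\begin{equation}\label{eq:standing}
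\sigma^2\lambda\le\tfrac14,\qquad\sigma(n-1)\le8,\qquad\sigma\Gamma\le\frac1{4\sqrt6}.
\end{equation}

\subsection{The gradient estimate}

\begin{proposition}\label{prop:gradient}
Under \textup{(A)}, every solution of \eqref{eq:LE} is controlled. Under \textup{(B$_K$)}, every solution with $\sigma^2\|u\|_\infty^\sigma\le K$ is controlled.
\end{proposition}

\begin{proof}
Let $h=w-\psi$, which we may assume nonconstant. We work at the maximum point of $G=|\grad h|^2$ given by Lemma~\ref{lem:bochner}. Write
\[
X=\Lap h,\qquad b=\ip{\grad\psi}{\grad h},\qquad t=\ip{\grad w}{\grad h}=b+G,\qquad D=n-1+2\alpha.
\]
Since $D^2=(n-1)^2+4\lambda$, \eqref{eq:standing} gives $\sigma\lambda\le D/4$. Subtracting $\Lap\psi=|\grad\psi|^2+\lambda$ from \eqref{eq:w}, we obtain throughout $\Omega$
\begin{equation}\label{eq:X}
X=G+2b+W-\lambda=t+b+W-\lambda.
\end{equation}
At the maximum point, $\Hess h(\grad h,\cdot)=0$, and so $\ip{\grad h}{\grad X}=2\Hess\psi(\grad h,\grad h)-\sigma Wt$. Now \eqref{eq:bochner} and \eqref{eq:eigen} give
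\begin{equation}\label{eq:key1}
\frac{X^2}{n-1}+DG+\frac{2b^2}\alpha\le\sigma Wt.
\end{equation}
We eliminate $W$ by means of \eqref{eq:X}:
\[
\sigma Wt=\sigma Xt-\sigma bt-\sigma t^2+\sigma\lambda(b+G).
\]
Young's inequality gives
\[
\sigma Xt\le\frac{X^2}{n-1}+\frac{(n-1)\sigma^2t^2}4,\qquad-\sigma bt\le\frac{b^2}\alpha+\frac{\alpha\sigma^2t^2}4.
\]
Therefore
\begin{equation}\label{eq:key2}
\frac34DG+\frac{b^2}\alpha-\sigma\lambda b\le\frac\sigma4\bigl(\sigma(n-1+\alpha)-4\bigr)t^2.
\end{equation}
Under (A) the right-hand side is nonpositive. Then $\frac34DG\le\frac14\alpha\sigma^2\lambda^2$, and $D\ge2\alpha$ yields $G\le\Gamma^2$.

Now assume (B$_K$) and $\sigma^2W\le K$. If (A) holds we are done, so suppose that $\sigma>4/(n-1+\alpha)\ge2/n$. We first derive a rough bound on $G$. By \eqref{eq:X}, $t\le|X|+|b|+\lambda$. Inserting this in \eqref{eq:key1} and using Young's inequality, we get
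\[
DG\le\Bigl(\frac{n-1}4+\frac\alpha8\Bigr)\sigma^2W^2+\sigma\lambda W\le\frac D4(\sigma^2W^2+W).
\]
Hence $\sigma^2G\le K^2/2$. Since $\sigma\le4/(n-2)$, the right-hand side of \eqref{eq:key2} is at most
\[
\frac{\sigma(\alpha+1)}{n-2}\,t^2\le\frac{8\sigma\alpha}n(b^2+G^2).
\]
From $2/n\le\sigma\le8/n$ and $\alpha\le n/(80K^2)$ we obtain
\[
\frac{8\sigma\alpha}n\le\frac{64\alpha}{n^2}\le\frac1{2\alpha},\qquad
\frac{8\sigma\alpha}nG\le\frac{4K^2\alpha}{n\sigma}\le2K^2\alpha\le\frac D4.
\]
Thus \eqref{eq:key2} gives
\[
\frac12DG\le\sigma\lambda b-\frac{b^2}{2\alpha}\le\frac12\alpha\sigma^2\lambda^2.
\]
As $D\ge6\alpha$, we again conclude that $G\le\Gamma^2$.
\end{proof}

\subsection{The amplitude of a controlled solution}

\begin{lemma}\label{lem:amplitude}
If \eqref{eq:standing} holds and $u$ is controlled, then $\lambda\le\|u\|_\infty^\sigma\le\frac52\lambda$.
\end{lemma}

\begin{proof}
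Put $M=\|u\|_\infty^\sigma$ and $h=w-\psi$. Let $\mathbb E$ denote the mean over $\Omega$ with respect to the weight $u\varphi=e^{-2\psi-h}$. Testing the equation with $\varphi$ gives $\mathbb E\,W=\lambda$, so $M\ge\lambda$. Since $\Omega$ is convex and has diameter less than $\pi$, \eqref{eq:controlled} gives $u\ge e^{-\pi\Gamma}\|u\|_\infty\varphi$. Hence
\begin{equation}\label{eq:M}
\lambda\ge Me^{-\pi\sigma\Gamma}\,\mathbb E\,\varphi^\sigma.
\end{equation}

Let $r$ be the distance to the maximum point of $\varphi$, and let $f=\varphi^{1/\alpha}$. By concavity, $1\le f-r\partial_rf$, that is, $1/f\le1+\alpha^{-1}r\partial_r\psi$. The divergence theorem for the field $u\varphi\,r\grad r$ gives
\[
\mathbb E\bigl[r\partial_r(2\psi+h)\bigr]=\mathbb E\bigl[1+(n-1)r\cot r\bigr]\le n.
\]
So $\mathbb E[1/f]\le1+(n+\pi\Gamma)/(2\alpha)$. By Jensen's inequality, $\mathbb E\,\varphi^\sigma\ge(\mathbb E[1/f])^{-\sigma\alpha}$. Using $\log(1+x+y)\le\sqrt x+y$ for $x,y\ge0$, together with $\alpha n\le\lambda$, we deduce from \eqref{eq:M} that
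\[
\log\frac M\lambda\le\sigma\sqrt{\frac\lambda2}+\frac32\pi\sigma\Gamma\le\frac1{2\sqrt2}+\frac{3\pi}{8\sqrt6}<0.84<\log\frac52.\qedhere
\]
\end{proof}

\section{Log-concavity and uniqueness}\label{sec:unique}

In this section we assume \eqref{eq:standing}. Put $\overline M=\frac52\lambda$, so that $\sigma^2\overline M\le5/8$. The constant $\kappa$ in \eqref{eq:logconc} is the positive root of $\overline M\kappa^2+n\kappa=1$. Since $\overline M>4$,
\[
n-1+2\kappa\overline M=\sqrt{n^2+4\overline M}-1>\tfrac32\sqrt{\overline M}>\tfrac32\sigma\overline M.
\]
By linearity in $W$, it follows that
\begin{equation}\label{eq:margin}
n-1+2\kappa W>\tfrac32\sigma W\qquad\text{for }0\le W\le\overline M.
\end{equation}
Because $\sigma(n-1)\le8$, we also have
\begin{equation}\label{eq:square}
\frac{X^2}{n-1}-\frac\sigma2Y(X-Y)\ge0\qquad\text{for all }X,Y\in\R.
\end{equation}

\subsection{Strictification}

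\begin{lemma}\label{lem:strict}
A controlled solution with $\Hess w\ge0$ satisfies \eqref{eq:logconc}.
\end{lemma}

\begin{proof}
Let $\kappa_0\ge0$ be the infimum over $\Omega$ of the least eigenvalue of $W^{-1}\Hess w$. By Lemma~\ref{lem:collar}, it is attained at an interior point, with a unit eigenvector $e$. Extend $e$ by parallel transport along the geodesics issuing from that point. Then $Z=\Hess w(e,e)-\kappa_0W$ has a local minimum there. Lemma~\ref{lem:ident}, with $a=\kappa_0W$, gives
\[
0\le LZ=2W(\kappa_0^2W+n\kappa_0-1)-(2-\sigma^2W)\ip{\grad w}e^2-\kappa_0\sigma(1+\sigma)WQ.
\]
By Lemma~\ref{lem:amplitude}, $W\le\overline M$, so the last two terms are nonpositive. Hence $\overline M\kappa_0^2+n\kappa_0\ge1$, that is, $\kappa_0\ge\kappa$.
\end{proof}

\subsection{Uniqueness and nondegeneracy}

\begin{proposition}\label{prop:unique}
Let $u$ be a controlled solution satisfying \eqref{eq:logconc}. Then $u$ is the only controlled solution. Moreover, $-\Lap-pW$ has Morse index one and trivial kernel.
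\end{proposition}

\begin{proof}
\emph{Uniqueness.} Let $\widetilde u$ be a controlled solution, with associated functions $\widetilde w$ and $\widetilde W$. Put $h=\widetilde w-w$ and $Y=\widetilde W-W$. Green's identity gives $\int_\Omega u\widetilde uY=0$, so $h$ vanishes somewhere. Since $|\grad h|\le2\Gamma$,
\[
\widetilde W\le e^{2\pi\sigma\Gamma}W\le2W.
\]
Suppose that $h\not\equiv0$. Set $G=|\grad h|^2$, $b=\ip{\grad w}{\grad h}$, and $X=\Lap h=G+2b+Y$. By \eqref{eq:w},
\[
\ip{\grad h}{\grad Y}=-\sigma\widetilde W(b+G)+\sigma Wb=-\frac\sigma2Y(X-Y)-\frac\sigma2(W+\widetilde W)G.
\]
At the maximum point of $G$, Lemma~\ref{lem:bochner} and \eqref{eq:logconc} therefore yield
\[
\frac{X^2}{n-1}-\frac\sigma2Y(X-Y)+\Bigl(n-1+2\kappa W-\frac32\sigma W\Bigr)G\le0.
\]
This contradicts \eqref{eq:margin} and \eqref{eq:square}.

\emph{Spectrum.} The first eigenvalue of the weighted Dirichlet problem $-\Lap\xi=\Lambda W\xi$ is $\Lambda=1$. It is simple, with eigenfunction $u$. It suffices to show that every other eigenvalue exceeds $p$. Let $\xi$ be an eigenfunction for $\Lambda=1+\tau>1$. Schauder theory gives $\xi\in C^{2,\gamma}(\Ob)$ for some $\gamma\in(0,\min\{1,\sigma\})$. Then $W\xi=u^p(\xi/u)\in C^{1,\gamma}(\Ob)$, so $\xi\in C^3(\Ob)$.

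The quotient $h=\xi/u$ is nonconstant and solves $Lh=Y$, where now $Y=-\tau Wh$. With $G$ and $b$ defined as before, we have $X=\Lap h=2b+Y$ and
\[
\ip{\grad h}{\grad Y}=-\tau WG-\sigma Yb=-\tau WG-\frac\sigma2Y(X-Y).
\]
At the maximum point of $G$, Lemma~\ref{lem:bochner}, \eqref{eq:logconc}, and \eqref{eq:square} give $\tau W\ge n-1+2\kappa W$. By \eqref{eq:margin}, $\tau>\frac32\sigma$, and so $\Lambda>p$.
\end{proof}

\subsection{Continuation in the exponent}

\begin{proposition}\label{prop:cont}
Suppose that \textup{(A)} or \textup{(B$_1$)} holds for $p=\overline p>1$. Then for every $p\in(1,\overline p]$ there is exactly one controlled solution, and it satisfies \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
The hypothesis also holds for every smaller exponent. Let $I$ be the set of $p\in(1,\overline p]$ that admit a controlled solution with $\Hess w\ge0$. By Lemmas~\ref{lem:amplitude} and~\ref{lem:strict} and Proposition~\ref{prop:unique}, it is enough to prove that $I=(1,\overline p]$ and that the solution depends on $p$ in a $C^1$ way.

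For any solution, $\widehat u=u/\|u\|_\infty$ solves $-\Lap\widehat u=M\widehat u^{\,p}$ with $M=\|u\|_\infty^\sigma$. As long as $M$ is bounded and $p\le\overline p$, the $W^{2,q}$ and Schauder estimates make these functions precompact in $C^2(\Ob)$.

\emph{The set $I$ is nonempty.} For $p$ close to $1$, minimizing the Sobolev quotient produces a solution. Condition (A) holds, so this solution is controlled. As $p\downarrow1$ we have $\Gamma\to0$. Hence $\widehat u\to\varphi$ uniformly, and therefore in $C^2(\Ob)$. Lemmas~\ref{lem:eigen} and~\ref{lem:collar} show that $p\in I$ for $p$ near $1$.

\emph{The set $I$ is closed in $(1,\overline p]$.} For controlled solutions, $\lambda\le M\le\overline M$. The conditions \eqref{eq:controlled} and $\Hess w\ge0$ pass to $C^2$ limits, and these limits are positive by the strong maximum principle.

\emph{The set $I$ is open in $(1,\overline p]$.} Let $p_0\in I$, with solution $u_0$. The map $(p,u)\mapsto u-(-\Lap)^{-1}(u_+^p)$ is $C^1$ on $(1,\infty)\times C_0(\Ob)$. Its derivative in $u$ at $(p_0,u_0)$ is a compact perturbation of the identity, and it is injective by Proposition~\ref{prop:unique}. The implicit function theorem gives a $C^1$ curve of solutions $u_p$ through $u_0$, and this curve is continuous in $C^2(\Ob)$. At $p_0$ we have $\sigma^2M\le5/8$, so $\sigma^2M<1$ nearby. By Proposition~\ref{prop:gradient}, $u_p$ is controlled for $p\le\overline p$ near $p_0$. By Lemmas~\ref{lem:strict} and~\ref{lem:collar}, it is log-concave.

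Thus $I=(1,\overline p]$. By uniqueness, the local curves fit together into a single $C^1$ curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Condition \eqref{eq:range} is (A). Every solution is therefore controlled by Proposition~\ref{prop:gradient}, and Proposition~\ref{prop:cont} applies. The last assertion follows from
\[
(n-1+17\alpha)^2-64\lambda=(n-1-15\alpha)^2\ge0.\qedhere
\]
\end{proof}

\section{The full range of exponents}\label{sec:full}

For $p$ near $p_S$ condition (A) fails, and Proposition~\ref{prop:gradient} requires a bound on $\sigma^2W$. We now prove such a bound with a constant independent of the dimension. In this section $C$ denotes absolute constants.

\subsection{Reflections}

Suppose that $\Omega$ contains a ball of radius $\pi/2-1/50$. Choose $z\in\Sn$ with $\Ob\subset\{x\cdot z>0\}$. The center of the ball lies within $1/50$ of $z$, so
\begin{equation}\label{eq:cap}
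\mathcal B:=\{a\in\Sn:a\cdot z>1/25\}\subset\Omega.
\end{equation}
Let $r$ be the distance to $z$, and let $B_R$ be the ball of radius $R$ centered at $z$.

\begin{lemma}\label{lem:reflect}
Every solution of \eqref{eq:LE} satisfies $W\le Cn^2$ on $\Omega\setminus B_{\pi/6}$.
\end{lemma}

\begin{proof}
We use the method of moving planes in the form given in \cite{BN}. For $a\in\mathcal B$, put $x^a=x-2(x\cdot a)a$ and $\Sigma_a=\Omega\cap\{x\cdot a<0\}$. If $x\in\Ob$ and $x\cdot a<0$, then $x^a$ is a positive combination of $x$ and $a\in\Omega$. Hence $x^a\in\Omega$ by convexity. The function $U_a(x)=u(x^a)-u(x)$ thus solves an equation $\Lap U_a+c_aU_a=0$ in $\Sigma_a$, with $|c_a|\le p\|u\|_\infty^\sigma$. It is nonnegative on $\partial\Sigma_a$ and positive on $\partial\Omega\cap\{x\cdot a<0\}$. The latter set is nonempty whenever $\Sigma_a$ is.

The set of $a\in\mathcal B$ for which $U_a\ge0$ in $\Sigma_a$ is closed in $\mathcal B$. It contains $z$, because $\Sigma_z=\emptyset$. It is also open. Indeed, $\Sigma_a$ is convex, so $U_a\ge0$ implies $U_a>0$ in $\Sigma_a$ by the strong maximum principle. For $a'$ near $a$, the set $\{U_{a'}<0\}\cap\Sigma_{a'}$ then has small measure, and it is empty by the maximum principle for sets of small measure. Hence $U_a\ge0$ for all $a\in\mathcal B$.

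Let $x\in\Omega\setminus B_{\pi/6}$ and $x'\in B_{\pi/12}$, and take $a=(x'-x)/|x'-x|$. Then $x\cdot a<0$, $x^a=x'$, and
\[
a\cdot z\ge\tfrac12\bigl(\cos\tfrac\pi{12}-\cos\tfrac\pi6\bigr)>\tfrac1{25}.
\]
So $W(x)\le\inf_{B_{\pi/12}}W$. Since $u$ is a positive solution of $-\Lap u=Wu$, this infimum is at most the first eigenvalue of $B_{\pi/12}$. Lemma~\ref{lem:ball} concludes the proof.
\end{proof}

\subsection{A bound independent of the dimension}

\begin{proposition}\label{prop:universal}
There is an absolute constant $K\ge1$ with the following property. If $n\ge16$, $2/n\le\sigma\le4/(n-2)$, and $\Omega$ contains a ball of radius $\pi/2-1/50$, then every solution of \eqref{eq:LE} satisfies $\sigma^2\|u\|_\infty^\sigma\le K$.
\end{proposition}

\begin{proof}
Outside $B_{\pi/6}$ the bound is given by Lemma~\ref{lem:reflect}. We prove it in $B_{\pi/4}$.

\emph{Step 1: the gradient on $\partial B_{\pi/4}$.} We argue as in \cite{CY}. Choose a fixed cutoff $\eta=\eta(r)$, with $0\le\eta\le1$, which is supported in $\{\pi/6<r<\pi/3\}$ and equals $1$ at $r=\pi/4$. Then $|\grad\eta|\le C$ and $|\Lap\eta|\le Cn$. By \eqref{eq:w} and \eqref{eq:LWQ}, $\frac12LQ\ge Q^2/n-\sigma WQ$. At a positive maximum of $\eta^2Q$ we have $\eta\grad Q=-2Q\grad\eta$, and hence
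\[
0\ge\frac{L(\eta^2Q)}{2Q}\ge\frac{\eta^2Q}n-\sigma W+\eta\Lap\eta-2\eta\ip{\grad w}{\grad\eta}-3|\grad\eta|^2.
\]
Since $\sigma W\le Cn$ on the support of $\eta$, this gives $\eta^2Q\le Cn^2$. Therefore
\begin{equation}\label{eq:sphere}
\sigma^2W+\sigma^2Q\le C\qquad\text{on }\partial B_{\pi/4}.
\end{equation}

\emph{Step 2: a maximum principle.} Put
\[
m=2+\frac4\sigma\in[n,2n+2],\qquad v=\Bigl(\frac m{\sigma W}\Bigr)^{1/2},\qquad q=|\grad v|^2,\qquad P=\frac{1+q}{2v}.
\]
From \eqref{eq:w} we obtain
\[
\Lap v=mP,\qquad L=\Lap-\frac{m-2}v\ip{\grad v}{\grad\,\cdot\,},\qquad
\frac1{v^2}=\frac{\sigma^2W}{2\sigma+4},\qquad\frac q{v^2}=\frac{\sigma^2Q}4.
\]
Apply $\Lap$ to the identity $2vP=1+q$ and use Bochner's formula. This gives
\[
vLP=|\Hess v|^2-mP^2+(n-1)q\ge(n-1)q,
\]
because $|\Hess v|^2\ge m^2P^2/n$ and $m\ge n$. Direct computation also gives
\[
vLv=\tfrac12\bigl(m-(m-4)q\bigr),\qquad vL(v^3)=\tfrac32v^2\bigl(m-(m-8)q\bigr).
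\]
Consider
\[
\Pi=P+\frac v2-\frac{v^3}3.
\]
The curvature term $(n-1)q$ dominates $(m-4)q/4$, since $m\le2n+2$. Hence
\[
vL\Pi\ge\frac m4-\frac{v^2}2\bigl(m-(m-8)q\bigr).
\]
At an interior maximum of $\Pi$ the left-hand side is nonpositive. This forces $v^2\ge\frac12$ and $q<m/(m-8)\le2$, so $\Pi\le3$ there. On $\partial B_{\pi/4}$, \eqref{eq:sphere} gives $\Pi\le C+Cv-v^3/3\le C$. Thus $\Pi\le C$ on all of $B_{\pi/4}$.

Wherever $v\le1$ we have $1/(2v)\le\Pi$. Hence $1/v\le C$ in $B_{\pi/4}$, which is the desired bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be the constant of Proposition~\ref{prop:universal}. Choose $\rho_0\in[\pi/2-1/50,\pi/2)$ with $\cot^2\rho_0\le1/(80K^2)$. By Lemma~\ref{lem:ball} and domain monotonicity, there is an absolute $n_0\ge16$ such that $\lambda\le n^2/(80K^2)$ for $n\ge n_0$. Thus (B$_K$) holds for every $1<p\le p_S$.

If $\sigma\le2/n$, then (A) holds as well. If $\sigma>2/n$, then every solution satisfies $\sigma^2\|u\|_\infty^\sigma\le K$ by Proposition~\ref{prop:universal}. In both cases every solution is controlled, by Proposition~\ref{prop:gradient}. The theorem now follows from Proposition~\ref{prop:cont} with $\overline p=p_S$.
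\end{proof}

\subsection{Least-energy solutions and geometric consequences}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Condition (B$_1$) holds; in particular $n>80$. Let $u_p$ be the controlled solution given by Proposition~\ref{prop:cont}. Let $u$ be any solution with $N:=\|u\|_{p+1}^\sigma\le n^2/80$, and put $M=\|u\|_\infty^\sigma$. We show by Moser iteration that $u=u_p$.

The sharp Sobolev inequality on $\Sn$ \cite{Aubin} states that
\[
\|F\|_{2\chi}^2\le S\|\grad F\|_2^2+\|F\|_2^2,\qquad\chi=\frac n{n-2},\quad S=\frac4{n(n-2)}.
\]
For $s\ge1$, testing the equation with $u^{2s-1}$ gives $\|\grad u^s\|_2^2\le sM\|u^s\|_2^2$. Extending $u$ by zero, we obtain
\[
\|u\|_{2s\chi}\le\bigl(s(1+SM)\bigr)^{1/(2s)}\|u\|_{2s}.
\]
Iterate this with $s_j=s_0\chi^j$, where $s_0=(p+1)/2\le\chi$. We have
\[
\vartheta:=\sum_{j\ge0}\frac\sigma{2s_j}=\frac{n\sigma}{2(p+1)}\le1,\qquad
\sum_{j\ge0}\frac{\sigma\log s_j}{2s_j}=\vartheta\Bigl(\log s_0+\frac{n-2}2\log\chi\Bigr)\le1+\log\chi.
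\]
Since $e\chi\le3$, it follows that $M\le3N(1+SM)$. Here $3SN\le\frac14$, so $M\le4N\le n^2/20$ and $\sigma^2M\le1$. By Proposition~\ref{prop:gradient}, $u$ is controlled, and so $u=u_p$.

Write $R_p(\zeta)=\|\grad\zeta\|_2^2/\|\zeta\|_{p+1}^2$. Every solution satisfies $R_p(u)=\|u\|_{p+1}^\sigma$. For $p<p_S$, a suitable multiple of a minimizer of $R_p$ is a solution. By H\"older's inequality,
\[
\min R_p\le R_p(\varphi)\le\lambda\le n^2/80.
\]
That solution is therefore $u_p$. Finally, let $p\uparrow p_S$ in the inequality $\|u_p\|_{p+1}^{p-1}\le R_p(\zeta)$, for fixed $\zeta\in H_0^1(\Omega)\setminus\{0\}$. By continuity of $p\mapsto u_p$, the solution $u_{p_S}$ minimizes $R_{p_S}$ and obeys the same bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geom}]
By \eqref{eq:logconc}, $\Hess w>0$. Hence
\[
\Hess u^{-\beta}=\beta u^{-\beta}(\Hess w+\beta\,dw\otimes dw)>0.
\]
The function $w$ is strictly convex on a convex domain and tends to $+\infty$ at the boundary. So it has exactly one critical point, a nondegenerate minimum. Its sublevel sets are convex, and their boundaries have second fundamental form $\Hess w/|\grad w|>0$. These are the claims about $u$.

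If $\lambda\le(2n-3)^2/36$, then $1<\alpha\le\lambda/n<n/9$. Consequently $p_n^*-1=3/(2n-3)$ satisfies \eqref{eq:range}, and Theorem~\ref{thm:all} gives the last assertion.
\end{proof}

\end{document}
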